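\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tm}{t_{\max}}

\begin{document}

\title{Curve shortening flow of symmetric figure-eights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drugan, He and Warren that a symmetric figure-eight with zero signed area shrinks to a point under curve shortening flow. The main step compares the curve with its reflection through a point. No assumption on inflection points is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following result.

\begin{theorem}\label{main}
Let $\gamma_0$ be a smoothly immersed figure-eight in $\R^2$ that has zero signed area and is symmetric about a line. Then the curve shortening flow starting from $\gamma_0$ converges to a single point at the first singular time.
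\end{theorem}

Grayson \cite{G} conjectured that this holds without any symmetry. Drugan, He and Warren \cite[Theorem 1]{DHW} proved it when the line is an interior axis and the curve has exactly two inflection points. Their proof splits into cases according to the position of the inflection points, and iterates a comparison with grim reapers. Angenent, Sesum and Sun \cite{ASS} have recently proved the whole conjecture. They use a local backward uniqueness theorem, whose proof involves holomorphic extension, a count of complex zeros and Hilbert transform estimates. Both proofs also rely on the structure of the limit curve at the singular time, and on the known fact that the enclosed area tends to zero.

The idea of our proof is as follows. Symmetry keeps the crossing point on a line. If the crossing point does not converge, it must therefore pass through some point $P$ infinitely often. Whenever a curve passes through $P$, it is tangent to its own reflection through $P$. Each such tangency destroys an intersection of the two curves, and there are only finitely many intersections to destroy. So the crossing point converges, and the strong maximum principle then makes the rest of the curve follow it.

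Counting the intersections of a solution with its reflection is a device used by Chen and Matano \cite{CM} for semilinear heat equations. The reduction to the convergence of the crossing point is taken from \cite{DHW}, where it is credited to Grayson and Angenent. It consists of Lemmas \ref{area} and \ref{strip} below, which we prove directly, without limit curves or blow-ups. An unpublished argument of Grayson, mentioned in \cite{shapes, ASS}, excludes collapse onto a line segment. We have not seen that argument, and it may overlap with ours.

\section{Curve shortening flow}

We collect the standard facts that we use. Let $S^1=\R/2\pi\mathbb{Z}$, and write $s$ for arclength, $T=\gamma_s$ for the unit tangent and $\kappa$ for the curvature. A smooth closed immersed curve is the initial value of a unique maximal solution
\[
\gamma=(x,y):[0,\tm)\times S^1\to\R^2,\qquad \gamma_t=\gamma_{ss}.
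\]
The time $\tm$ is finite, and $\kappa$ is unbounded as $t\to\tm$ \cite{GH, A90}. We have $\partial_t\,ds=-\kappa^2ds$, so the length never exceeds its initial value $L$. By the maximum principle, the ranges of $x$ and $y$ on $\gamma(t)$ are compact intervals that decrease with $t$.

We need two further results. The first is the Sturmian theorem of Angenent \cite{A88, A91}; see also \cite[Section 3]{A05}.

\begin{theorem}[Angenent]\label{sturm}
Let $N(t)$ be the number of one of the following at time $t$:
\begin{enumerate}
\item[(i.)] zeros of $x_s$, which solves the linear equation $v_t=v_{ss}+\kappa^2v$;
\item[(ii.)] intersections of $\gamma$ with a second closed solution on $[0,\tm)$ whose image differs from that of $\gamma$ at every positive time;
\item[(iii.)] self-intersections of $\gamma$, provided $\gamma$ is not a multiple cover.
\end{enumerate}
Intersections are counted as pairs of parameter values. Then $N$ is non-increasing, and finite for $t>0$. If there is a multiple zero, respectively a tangency, at a time $t>0$, then $N(t')>N(t'')$ whenever $t'<t<t''$.
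\end{theorem}

In particular $N$ is eventually constant, so there are no multiple zeros or tangencies for $t$ close to $\tm$. The second result is the interior regularity of graphs \cite[Sections 2 and 3]{EH}.

\begin{theorem}[Ecker--Huisken]\label{interior}
Let $J$ be an open interval. A bounded smooth solution of $f_t=f_{xx}/(1+f_x^2)$ on $[t_0,\tm)\times J$ extends smoothly to $[t_0,\tm]\times J$.
\end{theorem}

\section{Curve shortening flow of balanced figure-eights}

We use the terminology of \cite{DHW}.

\begin{definition}
A \textbf{figure-eight} is a closed immersed plane curve with $\int\kappa\,ds=0$ and exactly one self-intersection. It is \textbf{balanced} if its signed area is zero.
\end{definition}

From now on, $\gamma(0)$ is a balanced figure-eight. Then so is every $\gamma(t)$. Indeed, the rotation number is constant, and the signed area has derivative $-\int\kappa\,ds=0$. The number of self-intersections cannot rise, by Theorem \ref{sturm}(iii.), and it cannot fall, because an embedded curve has rotation number $\pm1$. Since it never falls, the crossing is transverse for $t>0$. Hence the crossing point $c(t)$ is continuous on $(0,\tm)$.

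The crossing divides $\gamma(t)$ into two simple loops. As the signed area vanishes, they have opposite orientations and enclose the same area $A(t)$, so neither lies inside the other. We call their interiors the \emph{lobes}. The winding number of $\gamma(t)$ is $1$ on one lobe, $-1$ on the other, and $0$ outside. This description shows that the image of $\gamma(t)$ determines it up to reparametrization. By uniqueness of the flow and of the crossing point, we obtain:
\begin{equation}\label{sym}
\parbox{0.85\textwidth}{An isometry of $\R^2$ that preserves the image of $\gamma(t_1)$ preserves the image of $\gamma(t)$, and hence fixes $c(t)$, for all $t\ge t_1$.}
\end{equation}

The first lemma goes back to Grayson and Angenent; see \cite{G, A91}. We prove it by the chord-arc method of Huisken \cite{H}, in the form due to Andrews and Bryan \cite{AB} that bounds the curvature directly. To get around the self-intersection, we use only arcs that do not wind around a marked point in either lobe.

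\begin{lemma}\label{area}
$A(t)\to0$ as $t\to\tm$.
\end{lemma}

\begin{proof}
Suppose that $A(t)\ge a>0$ at times arbitrarily close to $\tm$. We show that $\kappa$ stays bounded, which is impossible.

\medskip
Step 1. Marking the lobes. The points within $2\delta$ of $\gamma(t)$ are covered by at most $1+L/\delta$ discs of radius $3\delta$. Fix $\delta>0$ so small that these discs have total area less than $a$, and choose $t_0>\tm-\delta^2$ with $A(t_0)\ge a$. Then the two lobes of $\gamma(t_0)$ contain points $P_1$ and $P_2$, respectively, at distance at least $2\delta$ from $\gamma(t_0)$. The function $|\gamma-P_i|^2+2t$ solves $v_t=v_{ss}$, so its minimum does not decrease. Thus $|\gamma-P_i|>\delta$ for all $t\ge t_0$. In particular the winding numbers about $P_1$ and $P_2$ do not change, and each lobe continues to contain one of these points.

\medskip
Step 2. A family of arcs. Consider the arcs $\gamma(t)|_{[p,q]}$ with $t\ge t_0$ and $p\le q\le p+2\pi$, where $(p,q)$ is identified with $(p+2\pi,q+2\pi)$. Let $\ell$ be the length of such an arc, $d$ the distance between its ends, and $\Theta_i$ the change of $\arg(\gamma-P_i)$ along it. At each fixed time, Taylor's formula gives, uniformly in $p$,
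\begin{equation}\label{taylor}
d=\ell-\tfrac1{24}\kappa(t,p)^2\ell^3+O(\ell^4).
\end{equation}
Set
\[
\mathcal S=\{(t,p,q):|\Theta_1|\le\pi,\ |\Theta_2|\le\pi\}.
\]
An arc with $p<q$ and $d=0$ is one of the loops or the whole curve, so it has $|\Theta_i|=2\pi$ for some $i$. Hence $d>0$ on $\mathcal S$ whenever $p<q$.

Let $\mathcal B$ be the part of $\mathcal S$ where $t=t_0$ or some $|\Theta_i|=\pi$. The ratio $(\ell-d)/d^3$ is bounded on $\mathcal B\cap\{p<q\}$. Where $t=t_0$, this follows from \eqref{taylor} and compactness. Where $|\Theta_i|=\pi$, the point $P_i$ lies on the chord, so $d>2\delta$, while $\ell\le L$. We can therefore choose $K>0$ with
\[
\ell\le d+\tfrac16K^2d^3\le K^{-1}\sinh(Kd)\quad\text{on }\mathcal B.
\]
In other words, the function
\[
Z=d-\varphi(\ell),\qquad \varphi(\ell)=K^{-1}\operatorname{arcsinh}(K\ell),
\]
is nonnegative on $\mathcal B$. Since $\varphi'=(1+K^2\ell^2)^{-1/2}$, we have
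\begin{equation}\label{ode}
\ell\varphi''+\varphi'\bigl(1-(\varphi')^2\bigr)=0.
\end{equation}

\medskip
Step 3. We claim that $Z\ge0$ on $\mathcal S$. If not, there are $t_1<\tm$ and $\varepsilon>0$ such that $Z+\varepsilon t$ has a negative minimum on the compact set $\mathcal S\cap\{t\le t_1\}$. At the minimum point $Z<0$, so this point is not in $\mathcal B$ and has $p<q<p+2\pi$. Thus $Z$ is smooth there, has a local minimum in $(p,q)$, and satisfies $Z_t\le-\varepsilon$. With $w=(\gamma(q)-\gamma(p))/d$, we have
\[
Z_t=d_t+\varphi'\int_p^q\kappa^2\,ds,\qquad d_t=\langle w,\gamma_{ss}(q)-\gamma_{ss}(p)\rangle .
\]
The first derivatives of $Z$ in $p$ and $q$ vanish, so $\langle w,T(p)\rangle=\langle w,T(q)\rangle=\varphi'$. The components of $T(p)$ and $T(q)$ normal to $w$ therefore have length $\sqrt{1-(\varphi')^2}$, and are either equal or opposite.

If they are equal, move $p$ and $q$ forward at unit speed. If they are opposite, move $p$ backward and $q$ forward at unit speed. In both cases the first derivative of $\gamma(q)-\gamma(p)$ is a multiple of $w$, so the second derivative of $d$ is $\langle w,\gamma_{ss}(q)-\gamma_{ss}(p)\rangle=d_t$. In the first case $\ell$ is constant, so minimality gives $d_t\ge0$, and hence $Z_t\ge0$. In the second case $\ell$ grows at rate $2$, so minimality gives $d_t\ge4\varphi''$. By Cauchy--Schwarz,
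\[
\ell\int_p^q\kappa^2\,ds\ge|T(q)-T(p)|^2=4\bigl(1-(\varphi')^2\bigr),
\]
and \eqref{ode} again gives $Z_t\ge0$. This contradicts $Z_t\le-\varepsilon$ and proves the claim.

At each time $t\ge t_0$, all sufficiently short arcs belong to $\mathcal S$. They therefore satisfy $d\ge\varphi(\ell)=\ell-\frac16K^2\ell^3+O(\ell^5)$. Comparing with \eqref{taylor}, we get $|\kappa|\le2K$ on $[t_0,\tm)$.
\end{proof}

\subsection{Figure-eights with a convergent crossing point}

Two strands in a fixed strip that avoids the crossing point are kept apart by the strong maximum principle. This gives the next lemma.

\begin{lemma}\label{strip}
If $c(t)$ converges as $t\to\tm$, then $\gamma(t)$ shrinks to a point.
\end{lemma}

\begin{proof}
Suppose not. The ranges of $x$ and $y$ decrease with $t$, so one of them, say that of $x$, always contains a fixed open interval $I$.

By Theorem \ref{sturm}(i.), the zeros of $x_s$ are simple for $t$ near $\tm$, so they trace out finitely many smooth paths $u_j(t)$. Along each path,
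\[
\frac{d}{dt}\,x(t,u_j(t))=x_{ss}\neq0 .
\]
Thus $x(t,u_j(t))$ is monotone and bounded, and has a limit. Choose an open interval $J\subset I$ whose closure contains none of these limits, nor the $x$-coordinate of $\lim c(t)$.

For $t$ in some interval $[t_0,\tm)$, the curve has neither a vertical tangent nor a crossing in the strip $J\times\R$. The part of the curve in the strip thus consists of finitely many disjoint graphs over $J$, which vary smoothly with $t$. There are at least two of them, because the curve is closed and $J\subset I$. Let $f_1>f_2$ be the top two. The winding number is $0$ above $f_1$, so it is $\pm1$ between $f_2$ and $f_1$. The region between them therefore lies in a lobe, and
\[
A(t)\ge\int_J(f_1-f_2)\,dx .
\]
By Theorem \ref{interior}, $f_1$ and $f_2$ extend smoothly to $[t_0,\tm]\times J$. Their difference solves a linear parabolic equation there and is positive for $t<\tm$. By the strong maximum principle it is positive at $t=\tm$ as well. Hence $\liminf_{t\to\tm}A(t)>0$, contrary to Lemma \ref{area}.
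\end{proof}

\subsection{Figure-eights with an axis of symmetry}

It remains to show that the crossing point cannot oscillate along the axis.

\begin{lemma}\label{reflect}
If $\gamma(t)$ passes through a point $P$ at times arbitrarily close to $\tm$, then $c(t)=P$ for all $t$ close to $\tm$.
\end{lemma}

\begin{proof}
The reflected curve $\tilde\gamma=2P-\gamma$ also moves by curve shortening flow. Whenever $\gamma(t,u)=P$, we have
\[
\tilde\gamma(t,u)=\gamma(t,u),\qquad \tilde\gamma_u(t,u)=-\gamma_u(t,u).
\]
So the two solutions are tangent at times arbitrarily close to $\tm$. By Theorem \ref{sturm}(ii.), they must have the same image at some time $t_1$. By \eqref{sym}, the reflection through $P$ then fixes $c(t)$ for all $t\ge t_1$. Its only fixed point is $P$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{main}]
Take the line of symmetry to be the $x$-axis. By \eqref{sym}, we have $c(t)=(\xi(t),0)$, where $\xi$ is bounded and continuous on $(0,\tm)$. Suppose that $\xi$ has no limit at $\tm$, and choose $b$ with
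\[
\liminf_{t\to\tm}\xi(t)<b<\limsup_{t\to\tm}\xi(t).
\]
By the intermediate value theorem, $\gamma(t)$ passes through $(b,0)$ at times arbitrarily close to $\tm$. Lemma \ref{reflect} then gives $\xi(t)=b$ for all $t$ close to $\tm$, a contradiction. So $c(t)$ converges, and $\gamma(t)$ shrinks to a point by Lemma \ref{strip}.
\end{proof}

\end{document}
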